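\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\coef}{coef}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Strong Concentration in Constant Time per Key\\ and Doubly Logarithmic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tabulation-permutation hashing (Aamand, Knudsen, Knudsen, Rasmussen and Thorup, STOC'20) gives Chernoff-style bounds for all hash-based sums over a universe of size $u$, with added error probability $1/u^\gamma$. It uses $O(c)$ time per key and tables of size $u^{1/c}$. Constant time thus costs polynomial space, and by Siegel's lower bound the same is true of every scheme that obtains such bounds from high independence.

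We construct a hash function that is stored in $O(\log\log u)$ words and hashes any $B$ keys in $O(B+\log\log u)$ worst-case time on the word RAM. A stream of keys is therefore hashed in constant time per key, using a buffer of $O(\log\log u)$ keys. Every hash-based sum has a distribution function within $1/u^\gamma$ of the fully random one, so the Chernoff and Bennett bounds hold with their original constants.

With $O(u^{1/c}+\log c)$ words, the time becomes $O(B+\log c)$. Even for a single key, this improves the time--space trade-off of tabulation hashing exponentially. The results are asymptotic, and we make no claim about practical speed.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a sum of independent random variables with values in $[0,1]$, and let $\mu$ and $\sigma^2$ be its mean and variance. Bennett's form of the Chernoff bound~\cite{Ben62} states that for all $t>0$,
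\begin{equation}\label{eq:bennett}
\Pr[|X-\mu|\ge t]\le 2\exp\left(-\sigma^2\,\cC(t/\sigma^2)\right),\qquad \cC(x)=(1+x)\ln(1+x)-x.
\end{equation}
Randomized algorithms often apply this bound to sums whose terms come from a hash function $h\colon[u]\to[m]$, where $[n]=\{0,\dots,n-1\}$. A \emph{value function} $v\colon[u]\times[m]\to\R$ defines the sum
\[
X=\sum_{x\in[u]}v(x,h(x)).
\]
The load of a bin, the size of a threshold sample and a counter of a linear sketch all have this form. The terms are independent when $h$ is fully random, but such a function is too large to store. One therefore wants a small and fast $h$ for which \eqref{eq:bennett} survives.

Aamand, Knudsen, Knudsen, Rasmussen and Thorup~\cite{AKKRT20} gave such a function, tabulation-permutation hashing. For constants $c$ and $\gamma$, it takes $O(c)$ time and $O(u^{1/c})$ words of space. It satisfies \eqref{eq:bennett} for all value functions into $[0,1]$, up to constant factors and an added error probability of $1/u^\gamma$. The constant factor lost in the exponent, which they call the \emph{delay}, depends on $c$ and $\gamma$.

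To our knowledge, all published schemes that achieve this in constant time per key use space $u^{\Omega(1)}$. The known schemes with much less space take superconstant time per key, even when they may process many keys together. In this paper we obtain constant time per key and very small space simultaneously. We also remove the delay, in the following strong sense.

\begin{definition}[Faithful Hashing]
Let $h\colon[u]\to[m]$ be a random function and let $h^*\colon[u]\to[m]$ be fully random. For a value function $v$, write $X=\sum_xv(x,h(x))$ and $X^*=\sum_xv(x,h^*(x))$. We call $h$ \emph{$\delta$-faithful} if for every $v\colon[u]\times[m]\to\R$ and every $t\in\R$,
\[
\left|\Pr[X\ge t]-\Pr[X^*\ge t]\right|\le\delta .
\]
\end{definition}

Any upper or lower bound on a tail of $X^*$ then holds for $X$ with an additive error of $\delta$.

\subsection{Cascade Hashing}

We work on the word RAM with $w$-bit words, and keys are single words, so $u=2^w$. Our hash function repeatedly replaces a key by a label of half the length, and we call it \emph{cascade hashing}.

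\begin{theorem}\label{thm:main}
Let $\gamma\ge1$ be a constant and let $2\le m\le u^\gamma$. There is a $u^{-\gamma}$-faithful hash function $h\colon[u]\to[m]$ that is stored in $O(\log\log u)$ words and can be evaluated on any $B$ given keys in $O(B+\log\log u)$ worst-case time and working space.
\end{theorem}

The keys in a batch are arbitrary, and the hash value of a key does not depend on its batch. To hash a stream, we collect $\lceil\log\log u\rceil$ keys at a time and hash one batch while the next arrives. This takes constant worst-case time per key and $O(\log\log u)$ words in total.

\subsection{Trading Space for Time}

Theorem~\ref{thm:main} is the case $c=w$ of the following trade-off.

\begin{theorem}\label{thm:tradeoff}
Let $\gamma\ge1$ be a constant, let $2\le m\le u^\gamma$ and let $2\le c\le w$. There is a $u^{-\gamma}$-faithful hash function $h\colon[u]\to[m]$ that is stored in $O(u^{1/c}+\log c)$ words and can be evaluated on any $B$ given keys in $O(B+\log c)$ worst-case time and working space. The hidden constants depend only on $\gamma$.
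\end{theorem}

A single key takes time $O(\log c)$. In comparison, tabulation with tables of size $u^{1/c}$ makes at least $c$ lookups. By Siegel's lower bound~\cite{Sie04}, an $\Omega(\log u)$-independent function with this much space also needs $\Omega(c)$ lookups.

\subsection{Concentration Bounds and Other Consequences}

The following consequences of faithfulness are proved in Section~\ref{sec:query}.

\begin{corollary}\label{cor:uses}
Let $h\colon[u]\to[m]$ be $\delta$-faithful.
\begin{enumerate}
\item If $v$ has values in $[0,1]$, and $X^*$ has mean $\mu$ and variance $\sigma^2>0$, then for all $t>0$,
\[
\Pr[|X-\mu|\ge t]\le2\exp\left(-\sigma^2\cC(t/\sigma^2)\right)+2\delta.
\]
\item If $m$ keys are hashed, the maximum load is at least $j$ with probability at most $m/j!+m\delta$.
\item For every set of keys and every $j$, the distribution function of the $j$th smallest hash value is within $\delta$ of the fully random one.
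\item Suppose $\delta<m^{-s}$, and condition both $h$ and $h^*$ on the same hash values of $s$ distinct query keys. Then $\Pr[X\ge t]$ and $\Pr[X^*\ge t]$ differ by at most $2m^s\delta$.
\end{enumerate}
\end{corollary}

Parts 1 and 4 give the query-invariant concentration of~\cite{AKKRT20} with no delay, since $\gamma$ can be any constant. Part 2 gives maximum load $(1+o(1))\ln m/\ln\ln m$ with probability $1-o(1)$, for $m\le u$ and $\gamma\ge2$. Part 3 covers the estimation of the number of distinct keys from an order statistic of the hash values, one of the streaming applications in~\cite{ADKKRT22}.

\subsection{Remarks on the Model and on What Remains Open}

Our word RAM has the usual instructions: addition, subtraction, multiplication, integer division, shifts and bitwise Boolean operations. Without division, the time in Theorem~\ref{thm:tradeoff} becomes $O(B+\log^2c)$, which is still constant per key in batches. The space bounds include all precomputed constants. Setting up the function takes expected time $O(u^{1/c})+w^{O(1)}$.

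We do not obtain constant time for a \emph{single} key in space $u^{o(1)}$, and we do not reduce the space to $O(1)$ words. We leave both questions open. The hidden constants are large, and cascade hashing does not compete with tabulation on 64-bit keys.

\subsection{Techniques}

\subsubsection{Halving the Key Length}

We follow the paradigm of gradually increasing independence~\cite{CRSW13,KMN11,GMRTV12}. When keys have $w/k$ bits, a $k$-independent polynomial fits in $O(1)$ words, so each halving of the key length lets us double the independence. Like Gopalan, Kane and Meka~\cite{GKM18}, we control products $\prod_xf_x(h(x))$ and pass to sums by Fourier inversion.

Their generator alternates between shortening the hash values and shortening the keys, and it uses a separate construction for products of high variance. For fast evaluation we need something more uniform. One \emph{level} of the cascade has the form
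\[
h(x)=P\bigl(x,h'(g(x))\bigr).
\]
Here $g(x)$ is a short label, $h'$ is the rest of the cascade, and $P$ and $g$ are given by three polynomials. The label contains a geometrically distributed depth, which samples keys at all rates, as in~\cite{NN93}.

We analyse a level with the decomposition of Forbes and Kelley~\cite{FK18}, from the ``bounded independence plus noise'' method of Haramaty, Lee and Viola~\cite{HLV18}. In our setting the noise is shared by all keys with the same label. We therefore expand the product in order of increasing label, which is a random order. The error is then governed by one question: do the first $k$ keys of a fixed set have many different labels? This needs no case distinction on the variance.

\subsubsection{Evaluating a Polynomial on Many Keys}

At level $i$, each polynomial has $\Theta(2^i)$ coefficients, packed into $O(1)$ words. Horner's rule would take time $\Theta(2^i)$, and repeated doubling would take time $\Theta(i)$ per key. We show that a packed polynomial with $K$ coefficients can be evaluated at $K^{\Omega(1)}$ points in \emph{constant total time}.

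The difficulty is that the coefficients fill their words, whereas word-parallel tricks usually need polynomially more room than their input. We reduce the polynomial modulo sparse polynomials $\prod_j(1-x_j^qt^q)$, where the $x_j$ are the points. Such a modulus and its power series inverse have few nonzero coefficients, so there is room to compute them. The long polynomial then takes part in only a few multiplications.

\subsubsection{Summing over the Levels}

Level $i$ handles $2^{\Omega(i)}$ keys in constant time, so the costs per key form a geometric series. The last level is larger than the others, but it also handles the most keys at once. Every key depends on all $\Theta(\log\log u)$ words of the description, and yet the keys of a batch share nearly all of the work.

\subsection{Related Work -- Theoretical Comparisons}

Table~\ref{tab:compare} summarizes the closest results.

\begin{table}[ht]
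\centering\small
\begin{tabular}{|l|l|l|l|l|}
\hline
Hash function & One key & Per key in a batch & Space in words & Guarantee\\
\hline
Polynomial \cite{WC81,SSS95} & $O(\log u)$ & $(\log\log u)^{O(1)}$ & $O(\log u)$ & Chernoff\\
Tabulation \cite{AKKRT20,HT22} & $O(c)$ & $O(c)$ & $O(cu^{1/c})$ & Chernoff with delay\\
HashPRG \cite{KPTW23} & $O(c)$ & $O(c)$ & $O(cu^{1/c})$ & Faithful\\
Meka et al.\ \cite{MRRR14} & $O((\log\log u)^2)$ & $O((\log\log u)^2)$ & $O(\log\log u)$ & Maximum load\\
Gopalan et al.\ \cite{GKM18} & not optimized & not optimized & $O((\log\log u)^2)$ & Faithful\\
\hline
\textbf{Theorem~\ref{thm:main}} & $O(\log\log u)$ & $O(1)$ & $O(\log\log u)$ & Faithful\\
\textbf{Theorem~\ref{thm:tradeoff}} & $O(\log c)$ & $O(1)$ & $O(u^{1/c}+\log c)$ & Faithful\\
\hline
\end{tabular}
\caption{Evaluation time and space for polynomially small added error probability.}\label{tab:compare}
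\end{table}

\subsubsection{High Independence and Tabulation}

Independence $\Theta(\log u)$ implies Chernoff bounds with polynomially small added error~\cite{SSS95}. It can be obtained in constant time and space $u^{\Omega(1)}$~\cite{Sie04,Tho13,CPT15}. Siegel~\cite{Sie04} showed that a $k$-independent function evaluated with $t<k$ probes needs roughly $u^{1/t}$ cells.

Concentration for tabulation was first proved under restrictions on the mean~\cite{PT12,PT13}, and these were removed in~\cite{AKKRT20}. Houen and Thorup~\cite{HT22} extended the unrestricted bounds to mixed tabulation. Tornado tabulation has small explicit constants when the mean is below the table size~\cite{BBKHT23,ABHKT24}.

Kacham, Pagh, Thorup and Woodruff~\cite{KPTW23} gave a time--space trade-off for Nisan's generator~\cite{Nis92}. A product can be tracked to polynomial accuracy with $O(\log u)$ bits of memory, so their generator is faithful by Lemma~\ref{lem:fourier} below. All of these schemes use time $\Omega(c)$ with space $u^{1/c}$.

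\subsubsection{Small Space}

Celis, Reingold, Segev and Wieder~\cite{CRSW13} hash $n$ balls into $n$ bins with maximum load $O(\log n/\log\log n)$ using a description of $O(\log n\log\log n)$ bits. Meka, Reingold, Rothblum and Rothblum~\cite{MRRR14} reduced the evaluation time to $O((\log\log n)^2)$. For a universe of polynomial size, Theorem~\ref{thm:main} has the same description length. It takes time $O(\log\log n)$ for one key and $O(1)$ per key in batches, and it applies to all sums.

The generator of Gopalan, Kane and Meka~\cite{GKM18} is faithful; in their terms, it fools generalized halfspaces. Our description is shorter than theirs by a factor $\log\log u$, but the subject of this paper is the evaluation time, which they do not optimize.

\subsubsection{Hashing in Batches}

Multipoint evaluation was used to speed up streaming algorithms in~\cite{KNPW11}, and Alman and Yu~\cite{AY20} combined buffered updates with word-level parallelism. Christiani and Pagh~\cite{CP14} generate the values of a highly independent sequence in constant time each, but in a fixed order. As noted in~\cite{AKKRT20}, multipoint evaluation of a $k$-independent polynomial costs polylogarithmic time in $k$ per key, and batching changes the interface of a hash function. Where batching is unsuitable, our bounds with $B=1$ apply.

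\section{The Technical Theorems and How They Fit Together}

This section states the three ingredients and derives Theorem~\ref{thm:tradeoff} from them. They are proved in Sections~\ref{sec:level}, \ref{sec:eval} and~\ref{sec:fourier}. Let $\DD$ be the closed unit disk in the complex plane.

\begin{definition}[Fooling Products]
A random function $h\colon A\to R$ between finite sets \emph{fools products with error $\eps$} if for all functions $f_x\colon R\to\DD$, $x\in A$,
\[
\left|\E\prod_{x\in A}f_x(h(x))-\prod_{x\in A}\mu_x\right|\le\eps,\qquad\text{where }\mu_x=\frac1{|R|}\sum_{y\in R}f_x(y).
\]
\end{definition}

These products are the Fourier shapes of~\cite{GKM18}. The property is preserved when $h$ is restricted to a subset of $A$.

\subsection{Halving the Key Length}

\begin{definition}[Level]\label{def:level}
Let $n,p,r,b,k,D,J$ be positive integers such that $k\ge6$ is even and
\begin{equation}\label{eq:params}
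n\le2^{bD}\le p,\qquad 2^{17+5b}k\le J\le p,\qquad r\ge2^b.
\end{equation}
A \emph{level} consists of three mutually independent $2k$-independent functions $z_1,z_2\colon[n]\to[p]$ and $P\colon[n]\times[r]\to[p]$. The \emph{depth} and the \emph{label} of a key $x\in[n]$ are
\[
d(x)=\left|\left\{j\in\{1,\dots,D\}:z_1(x)<\lceil p2^{-bj}\rceil\right\}\right|,\qquad
g(x)=(D-d(x))J+(z_2(x)\bmod J).
\]
The level \emph{extends} a function $h'\colon[(D+1)J]\to[r]$ to the function $h\colon[n]\to[p]$ given by $h(x)=P(x,h'(g(x)))$.
\end{definition}

\begin{theorem}\label{thm:level}
If $h'$ is independent of the level and fools products with error $\eps$, then $h$ fools products with error $\eps+\sqrt{3n}\,2^{-bk/4}$.
\end{theorem}

\subsection{Evaluating a Polynomial on Many Keys}

A vector $(x_0,\dots,x_{N-1})$ of integers in $[2^V]$ is stored \emph{with stride $V$} as the integer $\sum_jx_j2^{jV}$. Given a prime $p<2^\beta$, a vector over $\F_p$ is \emph{packed} if it is stored with stride $8\beta$.

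\begin{theorem}\label{thm:eval}
There is an absolute integer constant $\kappa\ge2$ with the following property. Let $p<2^\beta$ be a prime, let $K\le p$ be a power of two with $K\beta=O(w)$, and let $M$ be the largest power of two with $M^\kappa\le K$. Given packed vectors $(c_0,\dots,c_{sK-1})$ and $(x_0,\dots,x_{M-1})$ over $\F_p$, the packed vector of the values
\[
\sum_{e<sK}c_e\,x_j^{sK-1-e},\qquad j\in[M],
\]
can be computed in time $O(s)$. The algorithm uses $O(1)$ precomputed words that depend only on $p$, $\beta$ and $K$.
\end{theorem}

\subsection{From Products to Sums}

The last ingredient is due to Gopalan, Kane and Meka~\cite{GKM18}. We include a proof for completeness.

\begin{lemma}\label{lem:fourier}
If $h\colon[u]\to[m]$ fools products with error $\eps$, and $um\ge2$, then $h$ is $O(\eps\,um\log(um))$-faithful.
\end{lemma}

\subsection{The Cascade}

Let $a\ge2^{12}$ be a power of two and put $a_i=a/2^i$. Let $L$ be the largest index with $a_L\ge16\log a$, so that $a_L<32\log a$. For $0\le i\le L$, fix a prime $p_i$ with $2^{3a_i-1}<p_i<2^{3a_i}$. The levels have the following parameters.
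\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
 & $n$ & $p$ & $r$ & $b$ & $k$ & $D$ & $J$\\
\hline
Level $i<L$ & $2^{a_i}$ & $p_i$ & $p_{i+1}$ & $a_i/16$ & $2^{6+i}$ & $16$ & $2^{17+5b}k$\\
Level $L$ & $2^{a_L}$ & $p_L$ & $2$ & $1$ & $4a$ & $a_L$ & $2^{22}k$\\
\hline
\end{tabular}
\end{center}
Every level has $bk=4a$. The functions $z_1$, $z_2$ and $P$ are uniformly random polynomials over $\F_p$ with $2k$ coefficients, where $P(x,y)$ is the value at $xr+y$. All random choices are independent.

In the \emph{full cascade}, level $L$ extends a table of $(a_L+1)J=O(a\log a)$ random bits to a function $h_L$. For $i=L-1,\dots,0$, level $i$ extends $h_{i+1}$ to $h_i\colon[2^{a_i}]\to[p_i]$. In the cascade \emph{truncated at $L'$}, where $1\le L'\le L$, we let $h_{L'}$ be a fully random table and use only the levels $i<L'$.

\begin{lemma}\label{lem:error}
Both cascades are well defined, and in both, $h_0$ fools products with error $2^{-a/3}$.
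\end{lemma}

\begin{proof}
Consider a level $i<L$. Since $k\le4a$, $a\ge2^{12}$ and $a_i\ge16\log a$, the number of labels is
\[
17J=17\cdot2^{17}k\cdot2^{5a_i/16}\le a^3\,2^{5a_i/16}\le2^{a_i/2}=2^{a_{i+1}}.
\]
So the labels are keys of the next level, and $J\le p$. We also have $2^{bD}=n\le p$ and $r\ge2^b$, which gives \eqref{eq:params}. Moreover, $nr<2^{5a_i/2}\le p$, so different pairs $(x,y)$ give different points $xr+y$, and $P$ is $2k$-independent.

At level $L$ we have $J=2^{24}a\le a^3$ and $p>a^{48}/2$, so $(D+1)J\le p$. The remaining conditions in \eqref{eq:params}, and $nr\le p$, are immediate.

A fully random table fools products with error $0$. By Theorem~\ref{thm:level}, each level adds at most $\sqrt{3\cdot2^a}\,2^{-a}$ to the error. There are at most $\log a$ levels, and $\sqrt3\,(\log a)\,2^{-a/2}\le2^{-a/3}$.
\end{proof}

\begin{lemma}\label{lem:time}
Suppose $a=\Theta(w)$. The cascade truncated at $L'$ occupies $O(2^{a_{L'}}+L')$ words, and it evaluates $h_0$ on $B$ keys in time $O(B+L')$. The full cascade occupies $O(\log w)$ words and takes time $O(B+\log w)$. The working space is bounded by the time.
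\end{lemma}

\begin{proof}
At level $i$ we use Theorem~\ref{thm:eval} with $\beta_i=3a_i$ and $K_i=2^{7+i}$. Then $K_i\le p_i$ and $K_i\beta_i=384a=O(w)$. Let $M_i$ be the resulting number of points. We have $M_i\ge2^{i/\kappa}/2$ and $M_{i+1}\in\{M_i,2M_i\}$.

For $i<L$, the three polynomials have $K_i$ coefficients each and occupy $O(1)$ words. At level $L$ they have $8a=(a_L/16)K_L$ coefficients and occupy $O(\log w)$ words, as does the table of bits. Including the constants used below, this gives the space bounds.

At level $i$ we keep the current keys in $\lceil B/M_i\rceil$ packed \emph{groups} of length $M_i$, and we pad the last group with dummy keys. The evaluation has three phases.

\emph{Going down.} For each group, evaluate $z_1$ and $z_2$. To compare all values $z_1(x)$ with a threshold $\theta\le p$, set bit $\beta_i$ of every entry and subtract $\theta$ from every entry. The bit survives exactly when $z_1(x)\ge\theta$. Adding these bits over the $D$ thresholds gives $D-d(x)$. Since $J$ is a power of two, one mask gives $z_2(x)\bmod J$. A shift and an addition then give the labels.

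If another level follows, change the stride of the labels to $8\beta_{i+1}$. By Lemma~\ref{lem:stride} below, this takes $O(1)$ operations on integers of $O(M_i^2\beta_i)=O(w)$ bits. If $M_{i+1}=2M_i$, concatenate the groups in pairs.

\emph{At the bottom.} For each of the $B$ actual keys, extract its last label, look it up in the table, and write the result into a packed group. Dummy entries get the value $0$. This takes time $O(B)$.

\emph{Going up.} At level $i$, undo the concatenation and the change of stride to obtain the values $y=h'(g(x))$ for each group. Form the points $xr+y$ from the saved keys $x$ with one multiplication and one addition, and evaluate $P$.

A group takes time $O(1)$ at a level $i<L$. As $\sum_i1/M_i=O(1)$, any initial sequence of $L'$ such levels takes time
\[
O\Bigl(\sum_{i<L'}\lceil B/M_i\rceil\Bigr)=O(B+L').
\]
A group at level $L$ takes time $O(a_L)=O(\log w)$. Since $M_L=\Omega((w/\log w)^{1/\kappa})=\Omega(\log w)$, this level takes time $O(\lceil B/M_L\rceil\log w)=O(B+\log w)$.
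\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Let $a$ be the smallest power of two that is at least $2^{12}$ and at least $C\gamma w$, for a sufficiently large absolute constant $C$. Let $L'$ be the smallest index with $a_{L'}\le w/c$. Then $1\le L'=O(\log c)$.

If $L'\le L$, use the cascade truncated at $L'$. Its table has $2^{a_{L'}}\le u^{1/c}$ entries. Otherwise $w/c<a_L=O(\log w)$, so $\log w=O(\log c)$, and we use the full cascade. In both cases, Lemma~\ref{lem:time} gives the claimed time and space for
\[
h(x)=h_0(x)\bmod m,\qquad x\in[u].
\]

For $f_x\colon[m]\to\DD$, the mean of $f_x(y\bmod m)$ over $y\in[p_0]$ is within $m/p_0$ of the mean of $f_x$. The products of these means over $x\in[u]$ therefore differ by at most $um/p_0$. By Lemma~\ref{lem:error}, $h$ fools products with error $2^{-a/3}+um/p_0\le2^{1-a/3}$. Since $um\le u^{2\gamma}$, Lemma~\ref{lem:fourier} shows that $h$ is $O(u^{4\gamma}2^{-a/3})$-faithful. This is at most $u^{-\gamma}$ when $C$ is large enough.

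To set up the function, we find the primes by random search and primality testing, compute the constants, and draw the coefficients and the table. This takes expected time $O(u^{1/c})+w^{O(1)}$.
\end{proof}

\section{Preliminaries}

\subsection{Notation}

Logarithms are to base two, and $\one[Q]$ is the indicator of the event $Q$. A random function is \emph{$k$-independent} if its values on any $k$ or fewer distinct inputs are independent and uniform. A uniformly random polynomial over $\F_p$ with $k$ coefficients has this property~\cite{WC81}. For a power series $A(t)$, we write $\coef_e(A)$ for the coefficient of $t^e$.

\subsection{Results from the Literature}

\begin{lemma}[Bellare and Rompel~\cite{BR94}]\label{lem:BR}
Let $k\ge4$ be even, and let $Z$ be a sum of $k$-wise independent random variables in $[0,1]$, with mean $\lambda$. Then for all $t>0$,
\[
\Pr[|Z-\lambda|\ge t]\le8\left(\frac{k\lambda+k^2}{t^2}\right)^{k/2}.
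\]
\end{lemma}

\begin{lemma}[Muroga, Toda and Takasu~\cite{MTT61}]\label{lem:MTT}
Let $N\ge2$. Every function on $\{0,1\}^N$ of the form $\one[\sum_iv_i\xi_i\ge t]$, with real $v_i$ and $t$, can be written in this form with integers of absolute value $2^{O(N\log N)}$.
\end{lemma}

Finally, addition, subtraction, multiplication and integer division of $O(w)$-bit integers take constant time by the classical multiple-precision algorithms~\cite[Section 4.3.1]{Knu97}. So do shifts and bitwise operations.

\section{Analysis of a Level}\label{sec:level}

In this section we prove Theorem~\ref{thm:level}. Given $g$, we order the keys by label and break ties by the key itself. We denote this order by $\prec$. Note that deeper keys come first. For a set $S\subseteq[n]$ with $|S|\ge k$, let $S_k$ be the set of its first $k$ keys.

\subsection{The First Keys of a Set Have Many Labels}

\begin{lemma}\label{lem:spread}
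For every fixed $S\subseteq[n]$ with $|S|\ge k$,
\[
\Pr\left[|g(S_k)|\le k/2\right]\le2\cdot2^{-bk/2}.
\]
\end{lemma}

\begin{proof}
Put $T=2^b$, and let $j\ge0$ be the smallest integer with $|S|T^{-j}<16kT^2$. Since $|S|\le T^D$, we have $j\le D$. Call a key \emph{deep} if its depth is at least $j$, that is, if $z_1(x)<\lceil pT^{-j}\rceil$. As $p\ge T^j$, this has probability $q\in[T^{-j},2T^{-j}]$. The number $Z$ of deep keys in $S$ thus has mean $\lambda=|S|q<32kT^2$.

We first bound the probability that $Z<k$. If $j=0$, then $Z=|S|\ge k$. If $j\ge1$, the minimality of $j$ gives $\lambda\ge16kT$. Lemma~\ref{lem:BR} with $t=\lambda/2$, and the assumption $k\ge6$, yield
\[
\Pr[Z<k]\le8(8k/\lambda)^{k/2}\le8(2T)^{-k/2}\le T^{-k/2}.
\]

Now suppose that $Z\ge k$ and $|g(S_k)|\le k/2$. Then $S_k$ consists of deep keys, and $z_2\bmod J$ takes at most $k/2$ values on it. We bound the expected number of $k$-subsets of $S$ with these two properties.

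The expected number of $k$-subsets that consist of deep keys is
\[
\binom{|S|}kq^k\le(e\lambda/k)^k\le(2^7T^2)^k.
\]
On a fixed $k$-subset, the values of $z_2\bmod J$ are independent of each other and of $z_1$. Each takes any given value with probability at most $2/J$, because $J\le p$. If at most $k/2$ values occur, then some $k/2$ of the keys repeat an earlier value. This has probability at most $2^k(2k/J)^{k/2}=(8k/J)^{k/2}$. The expected number of subsets with both properties is therefore at most
\[
\left(2^{17}T^4k/J\right)^{k/2}\le T^{-k/2},
\]
by \eqref{eq:params}. Adding the two bounds proves the lemma.
\end{proof}

\subsection{Expanding the Product}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Let $f_x\colon[p]\to\DD$ be given for $x\in[n]$. Let $\mu_x$ be the mean of $f_x$, and let $\sigma_x^2$ be the mean of $|f_x-\mu_x|^2$. Then
\begin{equation}\label{eq:parseval}
|\mu_x|^2\le1-\sigma_x^2.
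\end{equation}

For fixed $g$ and $P$, we can write
\[
\prod_xf_x(h(x))=\prod_\ell F_\ell(h'(\ell)),\qquad\text{where } F_\ell(y)=\prod_{x\colon g(x)=\ell}f_x(P(x,y))\in\DD.
\]
Replacing $h'$ by a fully random function therefore changes the expectation by at most $\eps$. From now on, the values $y_\ell=h'(\ell)$ are independent and uniform in $[r]$, and we write $y=(y_\ell)_\ell$. We must show that the remaining error is at most $\sqrt{3n}\,2^{-bk/4}$. We fix $g$ until the last step.

\paragraph{Orthogonality.}
Put $\eta_x(y)=f_x(P(x,y_{g(x)}))-\mu_x$, and $\eta_I(y)=\prod_{x\in I}\eta_x(y)$ for $I\subseteq[n]$. For fixed vectors $y,y'$ and sets $I,I'$ of size at most $k$, we claim that
\begin{equation}\label{eq:orth}
\E_P\left[\eta_I(y)\overline{\eta_{I'}(y')}\right]=
\begin{cases}
\prod_{x\in I}\sigma_x^2&\text{if $I=I'$ and $y,y'$ agree on $g(I)$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
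Indeed, the expression involves at most $2k$ inputs of $P$, whose values are independent and uniform. Each input occurs at most once in each of the two products. An input that occurs in only one of them contributes a factor of mean zero. Every input occurs in both exactly in the first case of \eqref{eq:orth}.

\paragraph{The decomposition.}
Let $\mathcal I_x$ be the family of $k$-subsets of $[n]$ whose last key under $\prec$ is $x$. Define
\[
c_I=\prod_{x'\prec x,\ x'\notin I}\mu_{x'}\quad\text{for }I\in\mathcal I_x,\qquad
H_x=\sum_{I\in\mathcal I_x}c_I\eta_I,\qquad
G_x=\prod_{x'\succ x}(\mu_{x'}+\eta_{x'}).
\]
A set of at least $k$ keys splits uniquely into a set $I\in\mathcal I_x$, for some $x$, and a set of keys after $x$. Expanding the product therefore gives
\[
\prod_x(\mu_x+\eta_x)=\sum_{|I|<k}\eta_I\prod_{x\notin I}\mu_x+\sum_xH_xG_x.
\]
By \eqref{eq:orth} with $I'=\emptyset$, the first sum has expectation $\prod_x\mu_x$. It remains to bound the second.

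Given $P$, the factor $H_x$ depends only on the $y_\ell$ with $\ell\le g(x)$, and $G_x$ depends only on the $y_\ell$ with $\ell\ge g(x)$. They are thus independent given $P$ and $y_{g(x)}$. Also $|G_x|\le1$. Writing $\widetilde H_x=\E[H_x\mid P,y_{g(x)}]$, we get
\begin{equation}\label{eq:HG}
\left|\E_{P,y}[H_xG_x]\right|\le\E_{P,y}|\widetilde H_x|.
\end{equation}

\paragraph{The second moment.}
Let $y'$ agree with $y$ at the label $g(x)$ and be independent and uniform elsewhere. For $I\in\mathcal I_x$, the vectors $y$ and $y'$ agree on $g(I)$ with probability $r^{1-|g(I)|}$. By \eqref{eq:orth},
\begin{equation}\label{eq:second}
\E_{P,y}|\widetilde H_x|^2=\E_{P,y,y'}\left[H_x(y)\overline{H_x(y')}\right]
=\sum_{I\in\mathcal I_x}r^{1-|g(I)|}\,|c_I|^2\prod_{x'\in I}\sigma_{x'}^2.
\end{equation}
Let $S$ be a random set that contains each key $x'$ independently with probability $\sigma_{x'}^2$. Its distribution does not depend on $g$. By \eqref{eq:parseval}, each $I\in\mathcal I_x$ satisfies
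\[
|c_I|^2\prod_{x'\in I}\sigma_{x'}^2\le\prod_{x'\prec x,\ x'\notin I}(1-\sigma_{x'}^2)\prod_{x'\in I}\sigma_{x'}^2=\Pr_S\left[|S|\ge k\text{ and }S_k=I\right].
\]
Summing \eqref{eq:second} over $x$ gives
\[
\sum_x\E_{P,y}|\widetilde H_x|^2\le\E_S\left[\one[|S|\ge k]\;r^{1-|g(S_k)|}\right].
\]

\paragraph{Averaging over the labels.}
We now take the expectation over $g$ and exchange it with the expectation over $S$. If $|g(S_k)|>k/2$, then $r^{1-|g(S_k)|}\le2^{-bk/2}$, since $k$ is even and $r\ge2^b$. In every case this quantity is at most $1$. Lemma~\ref{lem:spread} therefore gives
\[
\sum_x\E_{g,P,y}|\widetilde H_x|^2\le3\cdot2^{-bk/2}.
\]
By \eqref{eq:HG} and the Cauchy--Schwarz inequality, the remaining error is at most
\[
\sum_x\E_{g,P,y}|\widetilde H_x|\le\Bigl(n\sum_x\E_{g,P,y}|\widetilde H_x|^2\Bigr)^{1/2}\le\sqrt{3n}\,2^{-bk/4}.\qedhere
\]
\end{proof}

\section{Multipoint Evaluation within a Word}\label{sec:eval}

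In this section we prove Theorem~\ref{thm:eval}. Throughout, $p<2^\beta$ is a prime and $W=8\beta$. An \emph{operation} is one arithmetic or bitwise operation on integers. Masks and multipliers that do not depend on the input are precomputed, and each operation needs $O(1)$ of them.

\subsection{Strides and Reduction Modulo $p$}

The first two lemmas use standard techniques; see~\cite{FW93,GM94}.

\begin{lemma}\label{lem:stride}
Consider vectors of $N$ integers in $[2^V]$, and let $V'\ge(N+1)V$. We can convert from stride $V$ to stride $V'$, and back, with $O(1)$ operations on $O(NV')$-bit integers. Consequently, we can convert between any strides $V_1,V_2\ge V$ with $O(1)$ operations on integers of $O(N^2\max\{V_1,V_2\})$ bits.
\end{lemma}

\begin{proof}
Put $\Delta=V'-V\ge NV$. In both directions we multiply by $\sum_{j<N}2^{j\Delta}$, which adds up $N$ shifted copies of the input.

If the input has stride $V$, then entry $i$ of copy $j$ starts at bit $iV+j\Delta$. No two entries overlap, and those with $j=i$ form the vector with stride $V'$.

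If the input has stride $V'$, then entry $i$ of copy $j$ starts at bit $iV+(i+j)\Delta$. Again no two entries overlap, and those with $i+j=N-1$ form the vector with stride $V$.

A mask and a shift extract the result. For the last claim, pass through the stride $(N+1)\max\{V_1,V_2\}$.
\end{proof}

\begin{lemma}\label{lem:mod}
If integers in $[2^V]$ are stored with stride at least $2V+\beta$, then all of them can be reduced modulo $p$ with $O(1)$ operations on integers of the length of the vector.
\end{lemma}

\begin{proof}
Let $\rho=\lceil2^{V+\beta}/p\rceil$. For $x\in[2^V]$ we have $x\rho<2^{2V+\beta}$ and
\[
x/p\le x\rho/2^{V+\beta}<x/p+2^{-\beta}<(x+1)/p.
\]
Hence $\lfloor x\rho/2^{V+\beta}\rfloor=\lfloor x/p\rfloor$. A multiplication by $\rho$, a mask and a shift give all the quotients. Multiply them by $p$ and subtract.
\end{proof}

We pack a polynomial by packing its coefficients. If two polynomials have at most $p$ coefficients each, their product over the integers has coefficients below $2^{3\beta}$. One integer multiplication and Lemma~\ref{lem:mod} therefore give their packed product over $\F_p$. Sums are similar, and so are differences after adding $p$ to every entry. Truncation is a mask. All of these take constant time for polynomials of $O(w)$ bits.

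\subsection{Operations on Short Vectors}

The next lemma needs polynomially more bits than its input occupies. Computing powers by integer division, as in part (c), is a known device; see~\cite{LZ08}. Part (d) uses the convexity idea of Behrend~\cite{Beh46}.

\begin{lemma}\label{lem:short}
Let $N\ge2$. For packed inputs of length at most $N$, each of the following can be computed in packed form with $O(1)$ operations on integers of $N^{O(1)}\beta$ bits. All hidden constants are absolute.
\begin{enumerate}
\item[(a)] The product of a fixed matrix over $\F_p$, with at most $N$ rows, and a vector.
\item[(b)] The coordinatewise product of two vectors.
\item[(c)] The coefficients of $A(t)^e$ for all $0\le e\le N$, for a polynomial $A$.
\item[(d)] The powers $x_j^e$ for all $j$ and all $0\le e\le N$, for a vector $(x_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a)--(c) we compute the answer over the integers, using a stride $V=O(N(\beta+\log N))$ with $2^V>(Np)^N$. Lemma~\ref{lem:stride} converts the input to this stride. Lemmas~\ref{lem:stride} and~\ref{lem:mod} reduce the answer modulo $p$ and pack it. We refer to bits $iV,\dots,(i+1)V-1$ as \emph{position $i$}.

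(a) Let the matrix be $(A_{ij})$. Multiply the input by
\[
\sum_{i,j}A_{ij}\,2^{(2Ni+N-1-j)V}.
\]
The term $A_{ij}x_{j'}$ lands in position $2Ni+N-1+j'-j$. Each position receives at most $N$ terms, so there are no carries, and position $2Ni+N-1$ holds $\sum_jA_{ij}x_j$. A mask and a shift give the answer with stride $2NV$.

(b) Multiply the first vector, with stride $V$, by the second, with stride $NV$. The product of entries $j$ and $j'$ is alone in position $j+Nj'$. A mask gives the answer with stride $(N+1)V$.

(c) Let $Y<2^{NV}$ be the polynomial stored with stride $V$. For $e\le N$, the integer coefficients of $A(t)^e$ are at most $(Np)^e<2^V$. So the integer $Y^e$ stores $A(t)^e$ with stride $V$. Put $Z=2^{(N+2)NV}$. Then
\[
Z^{N+1}=(Z-Y)\sum_{e=0}^NY^eZ^{N-e}+Y^{N+1},\qquad0\le Y^{N+1}<Z-Y.
\]
Dividing the constant $Z^{N+1}$ by $Z-Y$ thus gives $\sum_eY^eZ^{N-e}$. This integer lists all the required coefficients in distinct positions, and (a) arranges them in any fixed order.

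(d) Put $s_j=j+N^2j^2<N^4$ for $j\in[N]$, and use (a) to form $A(t)=\sum_jx_jt^{s_j}$. Suppose that $s_{j_1}+\dots+s_{j_e}=es_j$ with $e\le N$. Both $\sum_lj_l$ and $ej$ are below $N^2$, so $\sum_lj_l=ej$ and $\sum_lj_l^2=ej^2$. Hence $\sum_l(j_l-j)^2=0$, and every $j_l$ equals $j$. It follows that
\[
\coef_{es_j}\bigl(A(t)^e\bigr)=x_j^e.
\]
Apply (c) with $N^4$ in place of $N$, and select these coefficients with (a).
\end{proof}

\subsection{Reduction Modulo Sparse Polynomials}

\begin{proof}[Proof of Theorem~\ref{thm:eval}]
If $M=1$, then $K<2^\kappa$, and Horner's rule takes time $O(s)$. So assume $M\ge2$, which implies $K<(2M)^\kappa\le M^{2\kappa}$.

We shall apply Lemma~\ref{lem:short} only with $N\le M^{O(1)}$, where the exponent does not depend on $\kappa$. We choose $\kappa$ so large that each such application involves integers of $O(M^\kappa\beta)=O(w)$ bits, and therefore takes constant time. The number of applications depends on $\kappa$, but it is constant.

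For a power of two $q\le K$, we can compute the vector $(x_j^q)_j$ in constant time. Indeed, $q$ is a product of at most $2\kappa$ powers of two that are at most $M$, and Lemma~\ref{lem:short}(d) and~(a) handle each of them. It thus suffices to treat $s=1$. In general we evaluate each block of $K$ coefficients, and combine the results by Horner's rule in $x_j^K$, using Lemma~\ref{lem:short}(b).

We maintain a length $K'$, which is a power of two, and a packed polynomial $A(t)$ with $K'$ coefficients. The invariant is that the desired value at $x_j$ equals
\begin{equation}\label{eq:value}
\coef_{K'-1}\left(\frac{A(t)}{1-x_jt}\right)=\sum_{e<K'}\coef_e(A)\,x_j^{K'-1-e}\qquad\text{for every }j\in[M].
\end{equation}
Initially $K'=K$ and $A(t)=\sum_ec_et^e$. As long as $K'\ge M^5$, we perform the following round, which replaces $K'$ by $K''=K'/M$. There are fewer than $2\kappa$ rounds.

\paragraph{The modulus and its inverse.}
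Put $q=K'/M^2$ and compute $y_j=x_j^q$ for all $j$. Define
\[
F(\tau)=\prod_{j\in[M]}(1-y_j\tau),\qquad G(\tau)=1/F(\tau)\bmod\tau^{M^2},\qquad
\Lambda(\tau)=\sum_{e=1}^{M^2-1}\frac{\tau^e}{e}\sum_{j\in[M]}y_j^e.
\]
Newton's identities, in exponential form, state that
\[
F\equiv\sum_{e<M^2}\frac{(-\Lambda)^e}{e!},\qquad G\equiv\sum_{e<M^2}\frac{\Lambda^e}{e!}\pmod{\tau^{M^2}}.
\]
These identities hold over the rationals with the $y_j$ as indeterminates. Their denominators have only prime factors below $M^2\le p$, so they also hold over $\F_p$. Since $\deg F\le M<M^2$, the first one determines $F$.

We compute $\Lambda$ by Lemma~\ref{lem:short}(d) and~(a), and then $F$ and $G$ by Lemma~\ref{lem:short}(c) and~(a). Changing their stride from $W$ to $qW$ gives the packed polynomials $F(t^q)$ and $G(t^q)$. As $q\ge M^3\ge M^2+1$, the first part of Lemma~\ref{lem:stride} does this with integers of $O(M^2qW)=O(w)$ bits.

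\paragraph{The reduction.}
Compute
\[
Q(t)=A(t)\,G(t^q)\bmod t^{K'-K''}
\]
and $A(t)-Q(t)F(t^q)$. These are $O(1)$ operations on polynomials with at most $K$ coefficients, so they take constant time. We have $F(t^q)G(t^q)\equiv1\pmod{t^{K'}}$ and $\deg F(t^q)\le Mq=K''$. Hence
\[
A(t)=Q(t)F(t^q)+t^{K'-K''}A'(t)\qquad\text{with }\deg A'<K'',
\]
and a shift gives $A'$. For each $j$,
\[
\frac{F(t^q)}{1-x_jt}=\left(1+x_jt+\dots+x_j^{q-1}t^{q-1}\right)\prod_{j'\ne j}(1-y_{j'}t^q)
\]
is a polynomial of degree at most $K''-1$. So $Q(t)F(t^q)/(1-x_jt)$ has degree at most $K'-2$, and
\[
\coef_{K'-1}\left(\frac{A(t)}{1-x_jt}\right)=\coef_{K''-1}\left(\frac{A'(t)}{1-x_jt}\right).
\]
The invariant therefore holds with $A'$ and $K''$ in place of $A$ and $K'$.

\paragraph{The last step.}
Once $K'<M^5$, we evaluate \eqref{eq:value} directly. By Lemma~\ref{lem:short}(d) and~(a), form two vectors indexed by the pairs $(j,e)$, one with entries $x_j^{K'-1-e}$ and one with entries $\coef_e(A)$. Multiply them by~(b), and sum over $e$ by~(a).

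For $s=1$ we have used $O(1)$ operations on $O(w)$-bit integers, so $O(1)$ words hold all the constants. The same constants serve all $s$ blocks.
\end{proof}

\begin{remark}
Division is needed only in Lemma~\ref{lem:short}(c), since the final reduction modulo $m$ can be done as in Lemma~\ref{lem:mod}. The identity $\sum_{e<2^j}(YZ)^e=\prod_{i<j}(1+(YZ)^{2^i})$ replaces that division by $O(\log N)$ multiplications. Each group at level $i$ then costs $O(i+1)$ times as much, and the proof of Lemma~\ref{lem:time} gives time $O(B+\log^2c)$ in Theorem~\ref{thm:tradeoff}.
\end{remark}

\section{From Products to Sums}\label{sec:fourier}

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
Put $N=um$. The event $X\ge t$ is a threshold function of the $N$ bits $\one[h(x)=y]$, and the same function describes $X^*\ge t$. By Lemma~\ref{lem:MTT}, we may assume that $v$ takes integer values of absolute value $2^{O(N\log N)}$. After adding a constant to $v$ and adjusting $t$, all possible sums lie in $[Q]$ for an integer $Q$ with $\log Q=O(N\log N)$.

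The event is now $X\in I$ for an interval $I\subseteq[Q]$. With $\omega=\exp(2\pi i/Q)$, Fourier inversion gives
\[
\one[X\in I]=\sum_{s\in[Q]}\alpha_s\,\omega^{sX},\qquad\alpha_s=\frac1Q\sum_{z\in I}\omega^{-sz}.
\]
For $s\ne0$, summing the geometric series shows that
\[
|\alpha_s|\le\frac1{Q\sin(\pi s/Q)}\le\frac1{2\min\{s,Q-s\}}.
\]
Each $\omega^{sX}=\prod_x\omega^{s\,v(x,h(x))}$ is a product of the kind that $h$ fools, and the term $s=0$ is constant. The two probabilities therefore differ by at most $\eps\sum_{s\ne0}|\alpha_s|\le\eps(1+\ln Q)$.
\end{proof}

\section{Query Invariance and the Other Consequences}\label{sec:query}

\begin{proof}[Proof of Corollary~\ref{cor:uses}]
For part 1, apply faithfulness to $v$ and to $-v$, and apply \eqref{eq:bennett} to $X^*$.

For part 2, a fixed bin has load at least $j$ with probability at most $\binom mjm^{-j}\le1/j!$ under $h^*$. Apply faithfulness and take a union bound over the $m$ bins.

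For part 3, the $j$th smallest hash value of a set $S$, counted with multiplicity, is at most $y$ exactly when $\sum_{x\in S}\one[h(x)\le y]\ge j$.

For part 4, let $\mathcal F$ be the event that the query keys have the given hash values. Change $v(x,y)$ to $-\Lambda$ whenever $x$ is a query key and $y$ is not its given hash value, where $\Lambda>|t|+\sum_x\max_y|v(x,y)|$. The new sum is at least $t$ exactly when $X\ge t$ and $\mathcal F$ both hold. So the probabilities $\alpha$ and $\alpha^*$ of this joint event, under $h$ and $h^*$, differ by at most $\delta$.

The same argument with $v=0$ and $t=0$ shows that the probabilities $\phi$ and $\phi^*=m^{-s}$ of $\mathcal F$ differ by at most $\delta$. In particular $\phi>0$. Since $\alpha\le\phi$,
\[
\left|\frac\alpha\phi-\frac{\alpha^*}{\phi^*}\right|\le\frac{|\alpha-\alpha^*|}{\phi^*}+\frac\alpha\phi\cdot\frac{|\phi-\phi^*|}{\phi^*}\le2m^s\delta.\qedhere
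\]
\end{proof}

\end{document}
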